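# Limit distributions of the reflection coefficient and of Wigner's reaction matrix for highly connected graphs with absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the distributions of the reflection coefficient $R$ and of Wigner's reaction matrix $K$ for absorbing graphs with Kirchhoff vertices and incommensurate bond lengths. No random matrix hypothesis and no fitted parameter is used. Consider graphs of degree $d$ with amplitude attenuation $e^{-\eta}$ per bond. The Rayleigh law, which random matrix theory (RMT) predicts for strong absorption, holds if and only if $d\tanh\eta\to\infty$. For fully connected graphs with $N$ vertices this requires an absorption strength $\gamma\gg N$, rather than $\gamma\gg1$. For $d\to\infty$ with $d\eta$ fixed we find the exact limit law. It is the same for all regular graphs, and it differs from the RMT law for every value of $\gamma$. At fixed attenuation and large $d$, the skewness of $\operatorname{Im}K$ is $3/2$ times the RMT value for the same width.

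---

Networks of one-dimensional wires first served as models of conjugated molecules [1]. Kottos and Smilansky [2] made them a testing ground for quantum chaos, and Hul et al. [3] realized them with coaxial cables. Losses in such networks are measured by $\gamma=2\pi\Gamma/\Delta$, with $\Gamma$ the absorption width and $\Delta$ the level spacing. Ławniczak et al. [4] measured and simulated fully connected six-vertex networks with strong absorption. After fitting $\gamma$ to the mean reflection, they found good overall agreement with RMT, and this fit remains the standard analysis [5]. To our knowledge it has not been established what the distributions actually are, or whether they approach the RMT ones as the network grows. In this paper we settle both questions for regular graphs of growing degree, including fully connected ones, whenever the attenuation per bond is at least of order $1/d$.

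For a single antenna, let $Z$ be the impedance normalized by the radiation impedance [4,6]. Then

$$K=-iZ=u-iv,\qquad S=\frac{1-Z}{1+Z},\qquad R=|S|^2 .\tag{1}$$

The RMT distributions $P(R)$, $P(v)$ and $P(u)$ are known for every $\gamma$ [7,8]. We need two of their properties. First, the phase of $S$ is uniform and independent of $R$. Second, with time reversal symmetry and $\gamma\to\infty$, $R$ becomes exponentially distributed with mean $2/\gamma$ (the Rayleigh law) [7,9].

Pluhař and Weidenmüller [10] obtained RMT scattering statistics for graphs by supersymmetry, assuming a gap in the spectrum of the classical dynamics. Backscattering closes this gap at Kirchhoff vertices of large degree. Its effects on network spectra and impedances were studied in [11,12], and short-orbit corrections for cavities in [13]. Rigorous recursions are known for quantum trees and their local approximations at bounded degree [14,15]. Our limit equation is a relative of the cavity equation for Lévy matrices [16,17], from which we borrow the idea of keeping only a sparse set of strong bonds.

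We consider a finite connected graph without loops or multiple bonds, with Kirchhoff (Neumann) conditions at all vertices. The antenna is attached to a vertex $o$ of degree $d$. A wave crossing the bond $b$ of length $\ell_b$ is multiplied by $z_b=e^{-\zeta_b}$, where $\zeta_b=\eta_b-ik\ell_b$. The constant $\eta_b>0$ accounts for cable loss and for a reflectionless attenuator.

The lengths are rationally independent. By Weyl's equidistribution theorem, the average over $k$ equals the average $\langle\cdot\rangle$ over independent uniform phases $\varphi_b=k\ell_b$ [18]. For evenly spread losses, $\Gamma=2\sum\eta_b/\sum\ell_b$ and $\Delta=\pi/\sum\ell_b$, so $\gamma=4\sum_b\eta_b$. A fully connected graph with $\eta_b=\eta$ thus has $\gamma=2N(N-1)\eta$.

Let $\alpha$ and $\alpha'$ be the amplitudes entering a bond at its two ends. At the first end the voltage is $\alpha+z_b\alpha'$ and the current into the bond is $\alpha-z_b\alpha'$. The admittance matrix of the bond and the power it absorbs are

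$$Y_b=\frac1{\sinh\zeta_b}\begin{pmatrix}\cosh\zeta_b&-1\\-1&\cosh\zeta_b\end{pmatrix},\qquad A_b=(1-|z_b|^2)(|\alpha|^2+|\alpha'|^2).\tag{2}$$

The matrix $Y=\sum_bY_b$ acts on the vertex voltages $V$. Since $\operatorname{Re}V^\dagger YV=\sum_bA_b$, it is invertible whenever all $|z_b|<1$. The radiation impedance is that of $d$ matched loads in parallel, so $Z=d\,(Y^{-1})_{oo}$. Equivalently, with $e_o$ the unit vector at $o$,

$$(Y+d\,e_oe_o^T)V=2\sqrt d\,e_o,\qquad S=1-\sqrt d\,V_o,\qquad 1-R=\sum_bA_b .\tag{3}$$

Our method is to compare the network with a part of itself. Given a set $F$ of bonds, put $z_b=0$ for all $b\notin F$. This cuts each such bond and leaves a matched load at both of its ends. Quantities of the cut network carry the label $F$, and $T_F=\sum_{b\notin F}A_b^F$ is the power that leaks into the loads. We write $\langle\cdot|F\rangle$ for the average over the phases outside $F$.

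The quantities $S$, $Z$ and all amplitudes are holomorphic in the $z_b$. By the mean value property, familiar from the statistical theory of nuclear reactions [19], averaging them over $\varphi_b$ amounts to putting $z_b=0$. Together with Jensen's inequality this gives

$$\langle S|F\rangle=S_F,\qquad\langle Z|F\rangle=Z_F,\qquad\langle A_b|F\rangle\ge A_b^F\quad(b\in F).\tag{4}$$

In particular $\langle|S-S_F|^2|F\rangle=\langle R|F\rangle-R_F$. The power balance in (3), applied to both networks, now yields our basic inequality

$$\langle|S-S_F|^2|F\rangle\le T_F-\sum_{b\notin F}\langle A_b|F\rangle\le T_F .\tag{5}$$

The set $F$ may depend on the phases, provided each event $\{F=F_0\}$ is decided by the phases in $F_0$. One simply applies (4) and (5) on each such event.

We also need the effect of restoring some of the cut bonds. Let $J$ be the incidence matrix between the vertices and the ends of these bonds, and let $\Lambda$ exchange the two ends of each bond with the factor $z_b$. Put $M=Y_F+d\,e_oe_o^T$ and $f=J^TV^F$. The vector $\boldsymbol\alpha$ of amplitudes entering the restored bonds satisfies $J^TV=\boldsymbol\alpha+\Lambda\boldsymbol\alpha$ and $MV=2\sqrt d\,e_o+2J\Lambda\boldsymbol\alpha$. Since $M$ is symmetric,

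$$\boldsymbol\alpha=f+Q\Lambda\boldsymbol\alpha,\qquad Q=2J^TM^{-1}J-1,\qquad S_{\rm restored}-S_F=-f^T\Lambda\boldsymbol\alpha .\tag{6}$$

The inequality $\operatorname{Re}M\ge JJ^T$ implies $\|Q\|\le1$.

Our first result holds for graphs of any size and topology. Let $d_j$ be the degree of the neighbour $j$ of $o$, and define

$$r_j=\Big(1-\frac2{d_j}\Big)z_{oj}^2,\qquad x=\frac1d\sum_j\frac{r_j}{1-r_j},\qquad Z_*=\frac1{1+2x},\qquad S_*=\frac x{1+x}.\tag{7}$$

*(A) If all degrees are at least $d_0\ge3$ and all $\eta_b\ge\eta$, then*

$$\langle|S-S_*|^2\rangle\le\varepsilon^2,\qquad|S-S_*|\le\frac{\varepsilon}{e^\eta-1},\qquad\varepsilon=\frac4{4+(d_0-1)(e^{2\eta}-1)},\tag{8}$$

$$\langle R\rangle\ge\sum_j\frac{|r_j|^2}{d^2-(d-1)^2|r_j|^2}.\tag{9}$$

To prove this, let $F$ consist of the bonds at $o$. The neighbour $j$ then carries $d_j-1$ loads, and its bond presents the admittance $(1+r_j)/(1-r_j)$ to $o$. Hence $S_F=S_*$.

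A wave $\alpha$ sent towards $j$ produces the voltage $V_j=2z_{oj}\alpha/d_j$. It leaks at most $4|z_{oj}\alpha|^2/(d_0-1)$, while the bond absorbs at least $(1-|z_{oj}|^2)|\alpha|^2$. Leaked and absorbed power add up to at most one, so $T_F\le\varepsilon$. Restoring all bonds in (6), with $|f|^2=T_F$ and $\|\Lambda\|\le e^{-\eta}$, gives the second bound in (8).

Now restore a single bond $b$. Every vertex other than $o$ carries at least $d_0-1$ loads, so $\|J^TM^{-1}J\|\le1/(d_0-1)$. Thus $|Qg|\ge\kappa|g|$ for every vector $g$, where $\kappa=1-2/(d_0-1)$. Expand $\boldsymbol\alpha$ in powers of $z_b$ and use Parseval's identity, together with (4) for $F\cup\{b\}$:

$$\langle A_b|F\rangle\ge\frac{1-|z_b|^2}{1-\kappa^2|z_b|^2}\,A_b^F\ge(1-\varepsilon)A_b^F .$$

The last step uses $1-\kappa^2\le4/(d_0-1)$. By (5), $\langle|S-S_*|^2|F\rangle\le\varepsilon T_F\le\varepsilon^2$.

Finally, retaining only the bond $oj$ gives $S_{\{oj\}}=r_j/[d-(d-1)r_j]$. By (4), these are mutually orthogonal projections of $S$. Bessel's inequality gives (9), which completes the proof of (A).

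For a $d$-regular graph with equal, bounded attenuations, (9) gives $\langle R\rangle\ge c/(1+d\eta)$ with a constant $c>0$. For fully connected graphs it follows that $\gamma\langle R\rangle\to\infty$ whenever $N$ and $\gamma$ both diverge. RMT predicts the limit $2$, so it underestimates the reflection by an unbounded factor unless $\gamma$ is refitted. The second result shows what a fit can and cannot repair.

*(B) Consider any sequence of $d$-regular graphs with $d\ge3$ and $\eta_b=\eta$, where $d$ and $\eta$ may vary. The distribution of $R/\langle R\rangle$ tends to the exponential one if and only if $d\tanh\eta\to\infty$. In that case*

$$\langle R\rangle\sim\frac1{d\,(e^{4\eta}-1)},\tag{10}$$

*and $u$ and $v-1$ are asymptotically independent centred Gaussians of variance $2\langle R\rangle$. If $\eta$ is fixed and $d\to\infty$, then moreover*

$$\frac{\langle RS\rangle}{\langle R\rangle^2}\to-1,\qquad\frac{\langle(v-1)^3\rangle}{\langle(v-1)^2\rangle^2}\to\frac92 .\tag{11}$$

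The corresponding RMT values are $0$ and $3$. Indeed, put $\rho=R/(1-R)$. A uniform phase gives $\langle RS\rangle=0$, $\langle(v-1)^2\rangle=2\langle\rho\rangle$ and $\langle(v-1)^3\rangle=6\langle\rho^2\rangle$, and in RMT $\rho$ is exponential at strong absorption [7].

For the proof, write $|r|=(1-2/d)e^{-2\eta}$ and $\sigma^2=|r|^2/[d(1-|r|^2)]\le1/4$. The terms of $x$ are independent, and all their holomorphic moments vanish. Summing geometric series gives

$$\langle|x|^2\rangle=\sigma^2,\quad\langle x^2\bar x\rangle=\sigma^4,\quad\langle x^3\bar x\rangle=\sigma^6,\quad\langle|x|^4\rangle=\sigma^4\Big(2-\frac1d+2\sigma^2\Big).\tag{12}$$

Since $\operatorname{Re}x>-1/2$, we have $|S_*-x|\le2|x|^2$. With (8), this gives $\langle|S-x|^2\rangle^{1/2}\le\varepsilon+4\sigma^2$.

Suppose that $d\tanh\eta\to\infty$. Then $\sigma^{-2}\sim d(e^{4\eta}-1)$ and $\varepsilon^2/\sigma^2=O(1/(d\tanh\eta))$, so $(S-x)/\sigma\to0$ in mean square. The fourth absolute moments of the terms of $x/\sigma$ add up to $1/d+2\sigma^2$, which tends to zero. By Lyapunov's theorem, $S/\sigma$ tends to a standard complex Gaussian. This proves (10), the exponential law, and the statement on $u$ and $v$.

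Conversely, suppose that $d\tanh\eta$ is bounded along a subsequence. If $\eta$ is bounded, (9) keeps $\langle R\rangle$ away from zero. Otherwise we may assume that $\eta\to\infty$ with $d$ constant. Then (7) and (8) give, uniformly in the phases,

$$e^{2\eta}S\to\frac{d-2}{d^2}\sum_{j=1}^de^{2i\varphi_{oj}} .\tag{13}$$

In both cases $R/\langle R\rangle$ is uniformly bounded and cannot become exponential. The limit (13) is Pearson's planar random walk with $d$ steps [20]. For the six-vertex network it gives $\langle R^2\rangle/\langle R\rangle^2\to9/5$ instead of $2$.

Now fix $\eta$. Since $\operatorname{Re}Y\ge d\tanh(\eta/2)$, the impedance $Z$ is bounded, and so is $Z_*$. By (4) and (8), the differences $S-S_*$ and $Z-Z_*$ are uniformly $O(1/d)$ and have zero mean given $F$. Replacing $S$ by $S_*$, or $Z-1$ by $Z_*-1$, therefore changes a third moment by $O(d^{-5/2})$.

Insert $S_*=x-x^2+O(|x|^3)$ and $Z_*-1=-2x+4x^2+O(|x|^3)$, and use (12) and $\langle|x|^5\rangle=O(d^{-5/2})$. We find

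$$\langle S^2\bar S\rangle\sim-\sigma^4,\qquad\langle(Z-1)^2(\bar Z-1)\rangle\sim24\sigma^4 .$$

All powers of $Z-1$ have zero mean. Hence $\langle(v-1)^2\rangle\sim2\sigma^2$ and $\langle(v-1)^3\rangle\sim\frac34\cdot24\sigma^4$, which gives (11) and completes the proof of (B).

We turn to the main result, the distribution at the threshold $\eta\sim1/d$. Here the bonds at the antenna no longer suffice, and the fluctuations of $Z$ remain of order one.

*(C) Let $d\to\infty$ along any sequence of $d$-regular graphs. Let $\eta_b=\lambda_b/d$, with $\lambda_b$ in a fixed interval $[\lambda_-,\lambda_+]\subset(0,\infty)$. Assume that the empirical distribution of the $\lambda_b$ at a vertex converges weakly to $\nu$, uniformly in the vertex. Then $Z$ converges in distribution. The limit is the unique law on $\operatorname{Re}Z>0$ that satisfies*

$$\frac1Z\ \overset{\rm law}{=}\ \sum_l\frac1{\lambda_l+v_l+it_l}.\tag{14}$$

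*Here the $t_l$ form a Poisson process of density $1/\pi$ on the real line, and the sum is truncated symmetrically. The $\lambda_l$ have law $\nu$, the $v_l$ are copies of $\operatorname{Re}Z$, and all are independent. Under this law $S$ is not rotationally invariant, so the limit differs from the RMT law for every $\gamma$.*

The assumptions cover equal attenuators as well as cable losses proportional to the lengths. Put $y=1/Z$ and $\tau=1/(\lambda+v+it)$, and let $\xi\cdot y$ denote the scalar product in the plane. Since $\int\tau\,dt/\pi=1$ in the symmetric sense, (14) is equivalent to

$$\ln\langle e^{i\xi\cdot y}\rangle=i\operatorname{Re}\xi+\Big\langle\int_{-\infty}^\infty\big(e^{i\xi\cdot\tau}-1-i\xi\cdot\tau\big)\frac{dt}\pi\Big\rangle_{\lambda,v}.\tag{15}$$

This is a closed equation for $P(v)$, whose solution then determines $P(u)$ and $P(R)$. Let $\Phi$ be the map that sends the law of $Z$ used on the right of (14) to the law obtained on the left. By (15) it is weakly continuous. We shall see that its iterates converge to the solution from any starting law.

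The proof compares the graph with a reference tree. This is the tree of non-backtracking walks from $o$, truncated at depth $n$. Its bonds inherit their attenuations from the graph and have independent phases. Its leaves are loaded by admittances $d/Z$, with the $Z$ drawn independently from an arbitrary law $\mu$ on $\operatorname{Re}Z>0$. These loads only absorb power, so (4) and (5) remain valid for the tree as long as $F$ does not reach the leaves. Below, $C$ denotes constants that depend only on $\lambda_\pm$.

We first single out the bonds that matter. Put $t_b=d\cdot\operatorname{dist}(\varphi_b,\pi\mathbb Z)$ and $c_b=1/(d|\sinh\zeta_b|)$. For large $d$, $c_b$ is comparable to $1/(1+t_b)$, and $1+|\coth\zeta_b|\le Cd\,c_b$. Since $t_b$ is uniform on $[0,\pi d/2]$,

$$\Pr(t_b\le L)\le\frac Ld,\qquad\langle c_b\rangle\le\frac{C\ln d}d,\qquad\langle c_b^2\,\mathbf 1_{t_b>L}\rangle\le\frac C{dL}.\tag{16}$$

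Fix an integer $m$ and thresholds $1\le L_0\le\dots\le L_{m-1}$, to be chosen later. Let $W_0=\{o\}$. Let $W_{i+1}$ consist of the new vertices that are joined to $W_i$ by a bond with $t_b\le L_i$, and call these bonds *strong*. Put $U_h=W_0\cup\dots\cup W_{h-1}$, and let $F_h$ be the set of all bonds meeting $U_h$. The sets $F_h$ are admissible in (5). By (16), $\langle|W_i|^2\rangle$ is bounded in terms of $L_0,\dots,L_{i-1}$ only. The same construction applies to the tree when $n>m$.

Cycles among these bonds are negligible. Call a *lasso* a self-avoiding path from $o$ followed by one new bond that returns to the path. There are at most $s\,d^{s-1}$ lassos with $s$ bonds. By (16), the sum of $\prod_bc_b$ over all lassos with at most $2m+1$ bonds therefore has mean $O((\ln d)^{2m+1}/d)$.

For each vertex of $W_{i+1}$ choose one strong bond to $W_i$. These bonds form the *skeleton*, and their $c_b$ are bounded below. Call every other bond inside $U_m$ *extra*. An extra bond closes a lasso with the skeleton, and so does a pair of bonds from an outside vertex $w$ to $U_m$. Each lasso arises in a bounded number of ways. Hence, in probability,

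$$\sum_{b\ \rm extra}c_b+\sum_{w\notin U_m}\ \sum_{j\ne j'\in U_m}c_{jw}c_{j'w}\to0 .\tag{17}$$

With probability tending to one, therefore, $|U_m|\le d/2$, every strong bond lies in the skeleton, and no extra bond has $t_b\le L_{m-1}$. We work on this event.

Next we bound the leak $T_{F_h}$ for $h\le m$. Put $\psi=\sqrt d\,V$ in the cut network, so that $|\psi_o|\le2$. By (2), the current $I$ at either end of a bond obeys $|I|^2\le Cd\,A_b\le Cd$. Along a strong bond from $j\in W_i$ to $w$ we have $V_w=V_j\cosh\zeta_b-I\sinh\zeta_b$, and hence $|\psi_w|\le2|\psi_j|+CL_i$. By induction,

$$|\psi_j|\le H_i\qquad(j\in W_i,\ i<h),\tag{18}$$

where $H_i$ depends only on $\lambda_\pm$ and $L_0,\dots,L_{i-1}$.

A vertex $w\notin U_h$ carries $n_w\ge d/2$ loads and has at most one strong bond to $U_h$. Let $I_w$ be the current that this bond delivers, or zero if there is none. Its other bonds to $W_i$, $i<h$, have $t_b>L_i$. With primes denoting sums over these other bonds, Kirchhoff's law reads

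$$\Big(n_w+{\sum_j}'\coth\zeta_{jw}\Big)V_w=I_w+{\sum_j}'\frac{V_j}{\sinh\zeta_{jw}} .$$

Since $\operatorname{Re}\coth\zeta>0$, the Cauchy–Schwarz inequality and (18) give

$$n_w|V_w|^2\le\frac4d|I_w|^2+4m\sum_{i<h}H_i^2\,|W_i|\,{\sum_{j\in W_i}}'c_{jw}^2 .$$

The phases in the last sum are independent of those that determine $W_i$. Let $E_h$ be the set of strong bonds between $W_{h-1}$ and $W_h$. We sum over $w$ and use (4), (16), and the bound $T_{F_h}\le1$ off our event:

$$\langle T_{F_h}\rangle\le C\Big\langle\sum_{b\in E_h}A_b\Big\rangle+Cm\sum_{i<m}\frac{H_i^2\langle|W_i|^2\rangle}{L_i}+o(1).\tag{19}$$

Choose $L_0,L_1,\dots$ one after another so large that the second term is at most $1/m$. In the first term, $A_b$ refers to the uncut network, where the total absorbed power is at most one. The sets $E_1,\dots,E_m$ are disjoint, so for some $h$ the first term is at most $C/m$. Conditioning on more phases only reduces the variance. Therefore (5) gives

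$$\limsup_{d\to\infty}\,\langle|S-S_{F_m}|^2\rangle\le C/m ,\tag{20}$$

both for the graph and for the tree.

We now show that $S_{F_m}$ is asymptotically the same in the two networks. Explore the graph one vertex at a time. At each explored vertex, copy the phases of the newly exposed bonds to the corresponding bonds of the tree. An extra bond is met twice, and at the second meeting its copy receives a fresh independent phase. All remaining tree phases are drawn independently. The tree phases then have the correct joint law. At most $|U_m|^2$ fresh phases are used, so by (16) the sum of their $c_b$ tends to zero in probability. With probability tending to one, the two skeletons coincide.

Eliminating the vertices outside $U_m$ turns (3) into $\mathcal M\psi=2e_o$ for the cut graph and $\mathcal M'\psi'=2e_o$ for the cut tree. Both matrices are symmetric, and skeleton bonds inside $U_m$ contribute equally to them. An extra bond, or a copy of one, contributes entries of size at most $Cc_b$. An outside vertex $w$ contributes to $\mathcal M_{jj'}$, for neighbours $j,j'$ of $w$, the amount

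$$\delta_{jj'}\frac{\coth\zeta_{jw}}d-\frac1{d\,\sinh\zeta_{jw}\sinh\zeta_{j'w}\,D_w},\qquad D_w=d+\sum_l(\coth\zeta_{lw}-1).$$

The sum runs over the neighbours $l$ of $w$ in $U_m$, and $|D_w|\ge d/2$. In the tree each bond $jw$ has an outside vertex of its own. The off-diagonal terms are then absent, and $D_w$ is replaced by $d-1+\coth\zeta_{jw}$. The contributions of $w$ therefore differ in total by at most $C\sum_{j\ne j'}c_{jw}c_{j'w}$.

By (17), the sum of the absolute values of the entries of $\mathcal M-\mathcal M'$ tends to zero in probability. With (18),

$$S_{F_m}-S'_{F_m}=\tfrac12\,\psi^T(\mathcal M-\mathcal M')\psi'\to0\quad\text{in probability}.\tag{21}$$

It remains to solve the tree. A bond ending in a subtree of admittance $d/Z'$ presents the admittance $(1+r)/(1-r)$, where $r=z_b^2(d-Z')/(d+Z')$. The phase of $r$ is uniform and independent of $Z'$. The contribution of the bond to the normalized admittance of its parent can thus be written as

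$$\tau_d=\frac1d\coth\frac{a_d+it}d,\qquad a_d=\lambda_b+\frac d2\ln\Big|\frac{d+Z'}{d-Z'}\Big|\ge\lambda_b ,$$

with $t$ uniform on $(-\pi d/2,\pi d/2)$ and independent of $Z'$. The mean of $\tau_d$ is exactly $1/d$, and $|\tau_d|^2\le C/(1+t^2)$. Also $\tau_d-1/(\lambda_b+\operatorname{Re}Z'+it)\to0$, locally uniformly in $t$ and $Z'$. The characteristic function of $\tau_d$ equals

$$1+\frac1d\Big[i\operatorname{Re}\xi+\Big\langle\int_{-\pi d/2}^{\pi d/2}\big(e^{i\xi\cdot\tau_d}-1-i\xi\cdot\tau_d\big)\frac{dt}\pi\Big\rangle\Big].$$

Multiply over the independent bonds leading to the children of a vertex. Dominated convergence and the assumption on the $\lambda_b$ give the right side of (15), uniformly in the vertex. By induction from the leaves, the law of $Z$ at the root tends to $\Phi^n\mu$.

Regard all laws as laws of $S$ on the closed unit disc, and let $P$ be any subsequential limit for the graphs. By (20) and (21), the quadratic Wasserstein distance between $P$ and $\Phi^n\mu$ is at most $C/\sqrt m$ whenever $n>m$. Hence $\Phi^n\mu\to P$ for every $\mu$. In particular, $P$ depends neither on the subsequence nor on the graphs.

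By the mean value property, $\langle S^p\rangle=0$ for all $p\ge1$, and this passes to the limit. Taking Cesàro averages of $\langle(-S)^p\rangle$ shows that $P$ has no atom at $S=-1$, that is, at $Z=\infty$. Continuity now gives $\Phi P=P$. The sum in (14) has positive real part, so $\operatorname{Re}Z>0$ almost surely. Any fixed point $\mu$ satisfies $\mu=\Phi^n\mu\to P$, which proves uniqueness.

Finally we show that $P$ is not an RMT law. By (15), $y$ has moments of all orders, and the joint cumulants of $y-1$ and $\bar y-1$ of order $p+q\ge2$ are $\langle\int\tau^p\bar\tau^q\,dt/\pi\rangle$. Those with $q=0$ vanish, as does the mean of $y-1$. Evaluating those with $q=1$ by residues gives the exact identities

$$\langle(y-1)^p(\bar y-1)\rangle=2^{1-p}\langle(\lambda+v)^{-p}\rangle,\qquad p\ge1,\tag{22}$$

where $\lambda$ has law $\nu$ and is independent of $v$.

Suppose that the phase of $S$ were uniform and independent of $R$. Since $y-1=2S/(1-S)$, the left side of (22) would equal $2^{p+1}\langle\rho^p\rangle$, with $\rho=R/(1-R)$. Then $\langle\rho^p\rangle\le(4\lambda_-)^{-p}$ for all $p$, so $\rho$ and hence $y$ would be bounded. But $\operatorname{Re}y$ in (14) is a Poisson sum of positive terms, and is therefore unbounded. This contradiction completes the proof of (C).

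These results concern reflectionless attenuators and an infinite frequency window. For the six-vertex networks with 1 dB and 2 dB attenuators of Ref. [4], $\varepsilon$ is not small. We therefore do not contradict the approximate agreement reported there; we show that it does not become exact as such networks grow. We have not determined the limit law for $d\eta\to0$. In that regime (9) still gives $\liminf\langle R\rangle\ge1/6$ as $d\to\infty$, however large $\gamma$ is.

In summary, we derived parameter-free distributions of the reflection coefficient and of the reaction matrix for highly connected absorbing networks. They are controlled by the degree and by the attenuation of a single bond. At the threshold $\eta\sim1/d$, all regular graphs share the limit law (14), which no choice of $\gamma$ in RMT reproduces. Above the threshold the Rayleigh law holds, with the mean (10), so a fit returns $\gamma\simeq2d(e^{4\eta}-1)$ rather than $2\pi\Gamma/\Delta$. With fixed attenuators the first correction to the Gaussian shape already departs from RMT, and the two ratios in (11) offer a direct experimental test.

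---

[1] L. Pauling, J. Chem. Phys. **4**, 673 (1936).

[2] T. Kottos and U. Smilansky, Phys. Rev. Lett. **79**, 4794 (1997).

[3] O. Hul et al., Phys. Rev. E **69**, 056205 (2004).

[4] M. Ławniczak, O. Hul, S. Bauch, P. Šeba, and L. Sirko, Phys. Rev. E **77**, 056210 (2008); arXiv:0903.3136.

[5] A. Akhshani, O. Farooq, M. Białous, S. Bauch, M. Ławniczak, and L. Sirko, arXiv:2612.12875.

[6] S. Hemmady, X. Zheng, E. Ott, T. M. Antonsen, and S. M. Anlage, Phys. Rev. Lett. **94**, 014102 (2005).

[7] Y. V. Fyodorov and D. V. Savin, JETP Lett. **80**, 725 (2004); for a review see arXiv:2606.10957.

[8] D. V. Savin, H.-J. Sommers, and Y. V. Fyodorov, JETP Lett. **82**, 544 (2005).

[9] E. Kogan, P. A. Mello, and He Liqun, Phys. Rev. E **61**, R17 (2000).

[10] Z. Pluhař and H. A. Weidenmüller, Phys. Rev. Lett. **110**, 034101 (2013); arXiv:1312.2349.

[11] B. Dietz, V. Yunko, M. Białous, S. Bauch, M. Ławniczak, and L. Sirko, Phys. Rev. E **95**, 052202 (2017).

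[12] T. Ghutishvili, L. Chen, S. M. Anlage, and T. M. Antonsen, Phys. Rev. Research **5**, 033195 (2023).

[13] J. A. Hart, T. M. Antonsen, and E. Ott, Phys. Rev. E **80**, 041109 (2009).

[14] M. Aizenman, R. Sims, and S. Warzel, Commun. Math. Phys. **264**, 371 (2006).

[15] N. Anantharaman, M. Ingremeau, M. Sabri, and B. Winn, arXiv:2008.05709.

[16] P. Cizeau and J.-P. Bouchaud, Phys. Rev. E **50**, 1810 (1994).

[17] C. Bordenave, P. Caputo, and D. Chafaï, Ann. Probab. **39**, 1544 (2011).

[18] F. Barra and P. Gaspard, J. Stat. Phys. **101**, 283 (2000).

[19] P. A. Mello, P. Pereyra, and T. H. Seligman, Ann. Phys. (N.Y.) **161**, 254 (1985).

[20] K. Pearson, Nature **72**, 294 (1905); J. C. Kluyver, Proc. K. Ned. Akad. Wet. **8**, 341 (1906).
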